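# A short proof of the uniqueness of constant scalar curvature Kähler cone metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of K. Zheng's theorem that constant scalar curvature Kähler (cscK) cone metrics of angle $2\pi\beta$, $0<\beta\le1$, are unique in their Kähler class up to automorphisms. A maximum principle for the smooth Aubin–Yau equation shows that scalar curvature is a monotone operator. Linearizing this inequality shows that the initial velocity of the bounded geodesic between two cscK metrics is the potential of a holomorphic vector field. Brouwer's theorem then produces the automorphism.

## 1. Introduction

### The theorem

Let $(X,\kappa)$ be a compact connected Kähler manifold of dimension $n$, scaled so that $\int_X\kappa^n=1$. Let $D\subset X$ be a smooth divisor, $M=X\setminus D$, and $0<\beta\le1$. Write $dd^c=i\partial\bar\partial$ and $\omega_u=\kappa+dd^cu$. In a chart with $D=\{z_1=0\}$, the model cone metric is
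$$|z_1|^{2\beta-2}\,i\,dz_1\wedge d\bar z_1+\sum_{j\ge2}i\,dz_j\wedge d\bar z_j .$$

For $\beta<1$ we use Donaldson's Hölder spaces [Do2], with $0<\alpha<\min(1,\beta^{-1}-1)$. The space $C^{0,\alpha,\beta}$ consists of the functions that are $\alpha$-Hölder for the model distance. A function $f$ lies in $C^{2,\alpha,\beta}$ if $f$ and the weighted coefficients of $\partial f$ and $dd^cf$ lie in $C^{0,\alpha,\beta}$. Here each index $1$ or $\bar1$ carries the weight $|z_1|^{1-\beta}$, and the weighted coefficients with exactly one such index must vanish on $D$.

A *cone metric* is a form $\omega_u$ with $u\in C^{2,\alpha,\beta}$ that is a smooth Kähler metric on $M$, uniformly equivalent to the model near $D$. It is *cscK* if its scalar curvature $S_u=\operatorname{tr}_{\omega_u}\operatorname{Ric}\omega_u$ is constant on $M$. This covers all metrics of [Z, Definition 3.1]. For $\beta=1$ there is no singularity, so we take $D=\emptyset$ and use the ordinary Hölder spaces (see the remark after Lemma 6).

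**Theorem 1.** *Let $\omega_{u_0}$ and $\omega_{u_1}$ be cscK cone metrics of angle $2\pi\beta$ along $D$. Then $\sigma^*\omega_{u_1}=\omega_{u_0}$ for some $\sigma$ in the identity component of the group of automorphisms of $X$ preserving $D$.*

*More precisely, $\sigma$ is the time-one flow of $\operatorname{Re}V$, where $V$ is a holomorphic vector field tangent to $D$. The field $V$ is the $(1,0)$-gradient, with respect to $\omega_{u_0}$, of a real function $\xi$ with $\|\xi\|_\infty\le\|u_1-u_0\|_\infty$.*

The first assertion is the main theorem of Zheng [Z, Theorem 1.6].

### Previous proofs

For smooth metrics, uniqueness was developed by Bando–Mabuchi [BM], Chen [C], Donaldson [Do1] and Chen–Tian [CT], among others. The standard proof is that of Berman–Berndtsson [BB]; see also Chen–Li–Păun [CLP] and Chen–Păun–Zeng [CPZ]. It has three parts:

- Chen's second order estimates for weak geodesics;
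- convexity of the K-energy along these geodesics;
- a perturbation by a strictly convex functional, which uses the structure of the automorphism group and the solvability of the Lichnerowicz equation.

L. Li [L2] proves strict convexity modulo automorphisms between nondegenerate minimizers, building on convexity and on the regularity theory of minimizers.

For Kähler–Einstein cone metrics, uniqueness is due to Berndtsson [B]. Zheng proved the cscK case, following [CZ, L1, LZ], by rebuilding all three parts for cone metrics. This requires weighted estimates for cone geodesics, higher order asymptotics along $D$, a fourth order Fredholm theory, reductivity, and a bifurcation argument. The convexity of the twisted K-energy [BDL], which rests on [C] and [BB], can replace the first two parts, but it does not deal with automorphisms. I know of no simpler existing route to the full theorem.

### What is new

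The contribution is the proof, which uses none of the three parts above. Let $v(a,b)$ denote the initial velocity of the bounded geodesic from $a$ to $b$. There are three steps.

1. **Monotonicity (§3).** For potentials with bounded Ricci curvature and any constant $c$,
$$\int v(u_0,u_1)(S_{u_0}-c)\,\omega_{u_0}^n+\int v(u_1,u_0)(S_{u_1}-c)\,\omega_{u_1}^n\ge0.$$
For smooth metrics this inequality is known as a consequence of [BB]. We prove it directly, by joining the forms $\omega_{u_i}+\varepsilon\operatorname{Ric}\omega_{u_i}$ by a geodesic in their own class.
2. **Linearization (§4).** Varying one endpoint shows that the velocity between two cscK metrics is the potential of a holomorphic vector field.
3. **A fixed point (§5).** Brouwer's theorem gives an automorphism after which this velocity is zero.

The K-energy never appears. Geodesics need only be bounded, and the only elliptic theory on the cone is Donaldson's, for the Laplacian. No result of [Z] is used. Its other theorems are not needed and are not reproved here.

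Several ideas are borrowed. The fibrewise Aubin–Yau equation was used as a regularization in [CLP] and by Berman [Be]. Our functional $G$ is, up to scaling and an energy term, the quantized entropy of Darvas–Zhang [DZ]. The computation in Lemma 4 is a form of Schumacher's [S]. Step 2 adapts Minty's trick for monotone operators [M]. Extracting a vector field from a weak geodesic is also the strategy of [B] in the Kähler–Einstein case.

## 2. Standard tools

Besides textbook material, we quote the following five facts.

For a smooth Kähler form $\eta$, let $\mathcal P_\eta$ be the set of bounded $\eta$-plurisubharmonic ($\eta$-psh) functions on $X$. Recall that Bedford–Taylor measures of bounded psh functions do not charge analytic hypersurfaces. Recall also that a continuous function which is psh off such a hypersurface is psh.

**(T1) Energy** [GZ, Da]. The functional
$$E_\eta(a)=\frac1{n+1}\sum_{j=0}^n\int a\,(\eta+dd^ca)^j\wedge\eta^{n-j}$$
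satisfies, for $a,b\in\mathcal P_\eta$,
$$\int(b-a)(\eta+dd^cb)^n\le E_\eta(b)-E_\eta(a)\le\int(b-a)(\eta+dd^ca)^n.$$

An *$\eta$-subgeodesic* is a path $w_t$ in $\mathcal P_\eta$, continuous for the sup norm, such that $(z,x)\mapsto w_{z+\bar z}(x)$ is $\eta$-psh on the product of the corresponding open strip with $X$. It is then convex in $t$. It is a *geodesic* if $(\eta+dd^cw)^{n+1}=0$ on this product. Where $w$ is smooth and $\eta+dd^cw_t>0$, these two conditions read $\Gamma(w)\ge0$ and $\Gamma(w)=0$, with
$$\Gamma(w)=\ddot w_t-|\bar\partial\dot w_t|^2_{\eta+dd^cw_t}.$$
Along a smooth path of Kähler potentials, integration by parts gives
$$\frac{d^2}{dt^2}E_\eta(w_t)=\int\Gamma(w)\,(\eta+dd^cw_t)^n.\tag{1}$$

**(T2) Bounded geodesics** [B, §2], [Da]. Any $a,b\in\mathcal P_\eta$ are joined by a unique geodesic $(w_t)_{0\le t\le1}$. It is the Perron envelope, that is, the largest subgeodesic with $w_0\le a$ and $w_1\le b$. It satisfies $\|w_t-w_{t'}\|_\infty\le|t-t'|\,\|b-a\|_\infty$, and $E_\eta(w_t)$ is affine in $t$.

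**(T3) Regularization** [BK, Theorem 2]. Let $\eta$ be a smooth real $(1,1)$-form on a Hermitian manifold $(Y,\Omega)$. On any relatively compact open set, a bounded $\eta$-psh function is a decreasing limit of smooth $(\eta+\delta_m\Omega)$-psh functions $\psi^m$, with $\delta_m\downarrow0$.

Apply this to a subgeodesic, with $\operatorname{Im}z$ taken modulo $1$ and $\Omega=\eta+i\,dz\wedge d\bar z$. Average $\psi^m$ over $\operatorname{Im}z$, and then replace it by $(\psi^m+\delta_mt^2)/(1+\delta_m)$. We find that, on compact subintervals of the interior of its domain, *every subgeodesic is a uniformly bounded pointwise limit of smooth subgeodesics*.

**(T4) The Aubin–Yau theorem** [A, Y]. For $\varepsilon>0$ and $\psi\in C^\infty(X)$, there is a unique $w\in C^\infty(X)$ with $\omega_w>0$ and $\omega_w^n=e^{(w-\psi)/\varepsilon}\kappa^n$. By the implicit function theorem, it depends smoothly on parameters.

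**(T5) Donaldson's Schauder theory** [Do2, §4]. For a cone metric $\omega$, the Laplacian $\Delta=\operatorname{tr}_\omega dd^c:C^{2,\alpha,\beta}\to C^{0,\alpha,\beta}$ is Fredholm of index zero. The inclusion between these two spaces is compact.

For the geodesic $w_t$ from $a$ to $b$, define the *initial velocity*
$$v_\eta(a,b)=\lim_{t\downarrow0}\frac{w_t-a}{t}.$$
By convexity, the limit exists at every point. We drop the subscript from $v_\eta$ and $E_\eta$ when $\eta=\kappa$.

**Lemma 2.**

(a) *We have $|v_\eta(a,b)|\le\|b-a\|_\infty$ and $v_\eta(a,b)\le b-a$. For constants $A$, we have $v_\eta(a,b+A)=v_\eta(a,b)+A$. Moreover, $\|v_\eta(a,b)-v_\eta(a,b')\|_\infty\le\|b-b'\|_\infty$.*

(b) *$E_\eta(b)-E_\eta(a)\le\int v_\eta(a,b)\,(\eta+dd^ca)^n$.*

(c) *Let $(\eta_r,a_r,b_r)$ depend affinely on $r\in[-1,1]$, with $\eta_r$ Kähler, $a_r,b_r\in\mathcal P_{\eta_r}$ and $\|b_r-a_r\|_\infty\le C$. Then $v_r=v_{\eta_r}(a_r,b_r)$ satisfies $\|v_r-v_0\|_\infty\le2C|r|$.*

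*Proof.* (a) The first two bounds follow from (T2) and convexity in $t$. The geodesic from $a$ to $b+A$ is $w_t+tA$. By maximality, $v_\eta(a,b)$ is increasing in $b$, and the last bound follows.

(b) By (T2) and (T1),
$$t\,(E_\eta(b)-E_\eta(a))=E_\eta(w_t)-E_\eta(a)\le\int(w_t-a)(\eta+dd^ca)^n.$$
Divide by $t$ and let $t\downarrow0$.

(c) A convex combination of subgeodesics is a subgeodesic for the same combination of the forms. By maximality, $r\mapsto v_r(x)$ is therefore concave for each $x$. Hence, for $0<r\le1$,
$$v_1-v_0\le\frac{v_r-v_0}{r}\le v_0-v_{-1}.$$
Both outer terms have absolute value at most $2C$, by (a). The case $r<0$ is symmetric. ∎

## 3. Monotonicity of scalar curvature

Let $s$ be a defining section of $D$, and choose a smooth Hermitian metric with $|s|\le1$. Put
$$\ell=(1-\beta)\log|s|^2\le0,\qquad\mu=e^{-\ell}\kappa^n.$$
The measure $\mu$ is finite because $\beta>0$. By the Poincaré–Lelong formula, there is a smooth closed form $\theta$ on $X$ with
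$$\operatorname{Ric}\kappa+dd^c\ell=\theta+2\pi(1-\beta)[D]\ \ge\ \theta.\tag{2}$$
The inequality uses $\beta\le1$. If $\omega_u$ is a Kähler metric on $M$, put $F_u=\log(\omega_u^n/\mu)$. Then
$$\operatorname{Ric}\omega_u=\theta-dd^cF_u\quad\text{on }M.\tag{3}$$

Call $u\in C^0(X)\cap C^\infty(M)$ *tame* if $\omega_u>0$ on $M$, the function $F_u$ extends continuously to $X$, and $|\operatorname{Ric}\omega_u|_{\omega_u}$ is bounded on $M$. A tame $u$ lies in $\mathcal P_\kappa$, so $\int_M\omega_u^n=1$.

**Theorem 3.** *If $u_0,u_1$ are tame and $c\in\mathbb R$, then*
$$\int v(u_0,u_1)(S_{u_0}-c)\,\omega_{u_0}^n+\int v(u_1,u_0)(S_{u_1}-c)\,\omega_{u_1}^n\ge0.$$

Fix $\varepsilon>0$ so small that $\eta=\kappa+\varepsilon\operatorname{Ric}\kappa$ is Kähler. Let $\mathcal B_C$ be the set of measurable functions $\psi$ with $\varepsilon\ell-C\le\psi\le C$. For such $\psi$, define
$$G(\psi)=\sup_{w\in\mathcal P_\kappa}\Big(E(w)-\varepsilon\log\int e^{(w-\psi)/\varepsilon}\kappa^n\Big).$$
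This functional has two elementary properties.

**(G1)** *If $w\in\mathcal P_\kappa$ solves $\omega_w^n=e^{(w-\psi)/\varepsilon}\kappa^n$, then $G(\psi)=E(w)$.*

Indeed, for $w'\in\mathcal P_\kappa$, (T1) and Jensen's inequality give
$$E(w')-E(w)\le\int(w'-w)\,\omega_w^n\le\varepsilon\log\int e^{(w'-w)/\varepsilon}\omega_w^n=\varepsilon\log\int e^{(w'-\psi)/\varepsilon}\kappa^n,$$
with equality for $w'=w$.

**(G2)** *$G$ is finite on $\mathcal B_C$. If $\psi^m\to\psi$ almost everywhere within $\mathcal B_C$, then $G(\psi^m)\to G(\psi)$.*

Indeed, we may restrict the supremum to $w$ with $\sup w=0$. Then $E(w)\le0$, and Green's formula gives $\int w\,\kappa^n\ge-C'$. By Jensen's inequality, $\int e^{(w-\psi)/\varepsilon}\kappa^n\ge e^{-(C+C')/\varepsilon}$. So $G$ is finite, and
$$|G(\psi^m)-G(\psi)|\le\varepsilon\, e^{(C+C')/\varepsilon}\int\big|e^{-\psi^m/\varepsilon}-e^{-\psi/\varepsilon}\big|\,\kappa^n.$$
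The right side tends to zero by dominated convergence, since $\mu$ is finite.

**Lemma 4.** *$G$ is convex along $\eta$-subgeodesics.*

*Proof.* By (T3) and (G2), we may assume that the subgeodesic $\psi_t$ is smooth. Let $w_t$ solve $\omega_{w_t}^n=e^{(w_t-\psi_t)/\varepsilon}\kappa^n$, as in (T4). Then $G(\psi_t)=E(w_t)$ by (G1). By (1), it suffices to show that $\Gamma=\Gamma(w)$ is nonnegative.

Fix $t$, and let $p\in X$ be a minimum point of $\Gamma(t,\cdot)$. Near $p$ write $\kappa=dd^cq$, and define functions of $(z,x)$ by
$$W=q+w,\qquad\Psi=q-\varepsilon\log\det(q_{j\bar k})+\psi.$$
The indices $j,k$ run over $1,\dots,n$, and the index $0$ refers to $z$. By assumption $\Psi$ is psh, and
$$W=\Psi+\varepsilon\log\det(W_{j\bar k}),\qquad\Gamma=W_{0\bar0}-W^{j\bar k}W_{j\bar0}W_{0\bar k}.$$

A linear change of the coordinates $(z,x)$ that keeps $z$ fixed leaves $\Gamma$ unchanged, and changes $\log\det(W_{j\bar k})$ by a constant. So we may assume that $W_{j\bar k}=\delta_{jk}$ and $W_{0\bar k}=0$ at our point. There,
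$$\sum_k\Gamma_{k\bar k}=\sum_kW_{0\bar0k\bar k}-\sum_{j,k}|W_{0\bar jk}|^2-\sum_{j,k}|W_{0\bar j\bar k}|^2,$$
$$\big(\log\det(W_{j\bar k})\big)_{0\bar0}=\sum_kW_{0\bar0k\bar k}-\sum_{j,k}|W_{0\bar jk}|^2.$$
The first expression is nonnegative because $p$ is a minimum point. Hence so is the second. Therefore $\Gamma=W_{0\bar0}\ge\Psi_{0\bar0}\ge0$ at $p$. ∎

*Proof of Theorem 3.* For $i=0,1$ write $\omega_i=\omega_{u_i}$ and $\rho_i=\operatorname{Ric}\omega_i$. Put
$$\kappa_\varepsilon=\kappa+\varepsilon\theta,\qquad\phi_i=u_i-\varepsilon F_{u_i}.$$
By (3), $\kappa_\varepsilon+dd^c\phi_i=\omega_i+\varepsilon\rho_i$ on $M$. So for all small $\varepsilon$, of either sign, $\kappa_\varepsilon$ is Kähler and $\phi_i\in\mathcal P_{\kappa_\varepsilon}$. By Lemma 2(c),
$$v_i^\varepsilon:=v_{\kappa_\varepsilon}(\phi_i,\phi_{1-i})=v(u_i,u_{1-i})+O(\varepsilon)\quad\text{uniformly on }X.\tag{4}$$
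Adding the inequalities of Lemma 2(b) for the two directions gives
$$\sum_{i=0,1}\int v_i^\varepsilon\,(\omega_i+\varepsilon\rho_i)^n\ge0.\tag{5}$$

Now take $\varepsilon>0$. Let $\phi_t$ be the $\kappa_\varepsilon$-geodesic from $\phi_0$ to $\phi_1$, and put $\psi_t=\phi_t+\varepsilon\ell$. By (2), $\max(\psi_t,-m)$ is an $\eta$-subgeodesic for each $m$. By Lemma 4 and (G2), $G(\psi_t)$ is convex on $[0,1]$.

Since $\omega_i^n=e^{(u_i-\psi_i)/\varepsilon}\kappa^n$, (G1) gives $G(\psi_i)=E(u_i)$. Using $w=u_0$ as a competitor in $G(\psi_t)$, we obtain
$$E(u_1)-E(u_0)\ge\frac{G(\psi_t)-G(\psi_0)}t\ge-\frac\varepsilon t\log\int e^{-(\phi_t-\phi_0)/\varepsilon}\,\omega_0^n.$$
As $t\downarrow0$, the quotient $(\phi_t-\phi_0)/t$ converges boundedly to $v_0^\varepsilon$. Hence
$$E(u_1)-E(u_0)\ge\int v_0^\varepsilon\,\omega_0^n.$$
Exchanging the endpoints and adding gives
$$\sum_{i=0,1}\int v_i^\varepsilon\,\omega_i^n\le0.\tag{6}$$

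Finally, $(\omega_i+\varepsilon\rho_i)^n=(1+\varepsilon S_{u_i}+O(\varepsilon^2))\,\omega_i^n$ uniformly on $M$. Subtract $(1+\varepsilon c)$ times (6) from (5), divide by $\varepsilon$, and let $\varepsilon\downarrow0$ using (4). ∎

## 4. The velocity between two cscK metrics

In this section $\omega=\omega_{u_0}$ is a cscK cone metric, with Laplacian $\Delta$ and Ricci form $\rho$ on $M$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(M,\omega^n)$.

Let $\mathfrak k$ be the space of real functions $\xi\in C^0(X)\cap C^\infty(M)$ whose gradient $\nabla^{1,0}\xi=\omega^{j\bar k}\xi_{\bar k}\partial_j$ extends to a holomorphic vector field on $X$ tangent to $D$. This space is finite dimensional, because $\mathfrak k/\mathbb R$ injects into $H^0(X,TX)$.

**Proposition 5.** *If $u_1$ is tame and $S_{u_1}$ is constant, then $v(u_0,u_1)$ agrees almost everywhere with an element of $\mathfrak k$.*

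### Integration by parts

Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The cutoffs $\gamma_m=\zeta(-\frac1m\log|s|^2)$ lie in $C_c^\infty(M)$ and tend to $1$ on $M$. Near $D$, the measure $|d\log|s|^2|_\omega^2\,\omega^n$ is at most $C|z_1|^{-2}$ times Lebesgue measure. Hence
$$\|d\gamma_m\|^2=O(1/m).$$
In particular, *a bounded smooth vector field on $M$ with bounded divergence has total divergence zero*.

Let $\mathcal A$ be the space of real functions in $C^{2,\alpha,\beta}\cap C^\infty(M)$. For $f\in\mathcal A$, the quantities $f$, $|df|_\omega$ and $|dd^cf|_\omega$ are bounded. So $\Delta$ is symmetric on $\mathcal A$, and $(\Delta f,f)=-\|\bar\partial f\|^2$. In a unitary frame, with subscripts denoting covariant derivatives and repeated indices summed,
$$(\Delta f)^2-|dd^cf|^2=(f_{\bar j}\Delta f-f_{k\bar j}f_{\bar k})_j.$$
Thus $\|\Delta f\|=\|dd^cf\|$, and
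$$\|(1-\Delta)f\|^2=\|f\|^2+2\|\bar\partial f\|^2+\|dd^cf\|^2\qquad(f\in\mathcal A).\tag{7}$$

**Lemma 6.** *The map $1-\Delta:C^{2,\alpha,\beta}\to C^{0,\alpha,\beta}$ is an isomorphism. Its inverse $R$ preserves $\mathcal A$ and extends to a bounded self-adjoint operator on $L^2$. Moreover $F_{u_0}\in\mathcal A$, so $u_0$ is tame.*

*Proof.* Suppose $f$ is bounded and smooth on $M$, with $\Delta f=f$. Integration by parts gives
$$\|\gamma_mf\|^2+\|\bar\partial(\gamma_mf)\|^2=\|f\,\bar\partial\gamma_m\|^2\to0,$$
so $f=0$. With interior regularity and (T5), this shows that $1-\Delta$ is an isomorphism and that $R\mathcal A\subset\mathcal A$. The extension to $L^2$ follows from (7), the symmetry of $\Delta$, and the density of $C_c^\infty(M)\subset\mathcal A$.

By the definition of the Hölder spaces and the bound on $\alpha$, the functions $F=F_{u_0}$ and $\operatorname{tr}_\omega\theta$ lie in $C^{0,\alpha,\beta}$. By (3), on $M$ we have
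$$(1-\Delta)F=g,\qquad g:=F-\operatorname{tr}_\omega\theta+S_{u_0}\in C^{0,\alpha,\beta}.$$
The first paragraph, applied to $F-Rg$, gives $F=Rg\in\mathcal A$. By (3), $\rho$ is bounded. ∎

*Remark.* Suppose $\beta=1$ and the scalar curvature of a metric with potential in $C^{2,\alpha}(X)$ is only assumed constant off a divisor. The same argument gives $F\in C^{2,\alpha}(X)$, and then the metric is smooth by elliptic regularity. So nothing is lost by taking $D=\emptyset$ in this case.

On $M$, put
$$\mathcal Df=\bar\partial\nabla^{1,0}f,\qquad Lf=\Delta^2f+\langle\rho,dd^cf\rangle_\omega.$$
If $f=Rh$ with $h\in\mathcal A$, then both $f$ and $\Delta f=f-h$ lie in $\mathcal A$. So $Lf$ is bounded.

**Lemma 7.** *For $f\in R\mathcal A$, we have $\|\mathcal Df\|^2=(f,Lf)$.*

*Proof.* The Ricci identity gives
$$Y_{\bar j}:=f_{\bar j\bar kk}=(\Delta f)_{\bar j}+\rho_{k\bar j}f_{\bar k},$$
so $Y$ is bounded. Since $S_{u_0}$ is constant, the Bianchi identity gives $Y_{\bar jj}=Lf$. Integrating by parts,
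$$\|\gamma_m\mathcal Df\|^2=-\int\gamma_m^2\,Y_{\bar j}f_j\,\omega^n-2\int\gamma_m(\gamma_m)_k\,f_{\bar j\bar k}f_j\,\omega^n.$$
The first term on the right tends to $-\int Y_{\bar j}f_j\,\omega^n=(f,Lf)$. The second has absolute value at most $C\|d\gamma_m\|\,\|\gamma_m\mathcal Df\|$, because $df$ is bounded. Hence $\|\gamma_m\mathcal Df\|$ stays bounded, and the second term tends to zero. ∎

### Proof of Proposition 5

Write $v=v(u_0,u_1)$. Theorem 3 with $c=S_{u_1}$ gives
$$\int v(u,u_1)\,(S_u-S_{u_1})\,\omega_u^n\ge0\quad\text{for every tame }u.\tag{8}$$
Take $u=u_0$ and add an arbitrary constant to $u_1$. By Lemma 2(a), this forces $S_{u_0}=S_{u_1}$.

**Step 1: $(v,Lf)=0$ for all $f\in R\mathcal A$.**

Since $C^{0,\alpha,\beta}$ is a Banach algebra, the map
$$N(y)=\log\frac{(\omega+dd^cy)^n}{\omega^n}-y$$
is smooth from a neighbourhood of $0$ in $C^{2,\alpha,\beta}$ to $C^{0,\alpha,\beta}$. Its derivative at $0$ is the isomorphism $\Delta-1$. For small $\delta\in\mathbb R$, the inverse function theorem gives $y_\delta$ with
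$$N(y_\delta)=\delta(\Delta f-f),\qquad y_\delta=\delta f+O(\delta^2)\ \text{ in }C^{2,\alpha,\beta}.$$
By interior regularity, $y_\delta$ is smooth on $M$. For $u=u_0+y_\delta$, the equation says that
$$F_u=F_{u_0}+y_\delta+\delta(\Delta f-f)=F_{u_0}+\delta\Delta f+O(\delta^2)\quad\text{in }C^{2,\alpha,\beta}.$$
So $u$ is tame, and (3) gives
$$S_u=\operatorname{tr}_{\omega+dd^cy_\delta}\big(\rho-dd^c(F_u-F_{u_0})\big)=S_{u_0}-\delta Lf+O(\delta^2)$$
uniformly on $M$.

There is $c_0>0$, independent of $\delta\neq0$, such that $u_0+rc_0y_\delta/\delta\in\mathcal P_\kappa$ for $|r|\le1$. Lemma 2(c) with $r=\delta/c_0$ gives $v(u,u_1)=v+O(\delta)$ uniformly. Thus (8) reads
$$-\delta\,(v,Lf)+O(\delta^2)\ge0.$$
Since $\delta$ may have either sign, $(v,Lf)=0$.

**Step 2: $\mathcal Dv=0$ on $M$, and $\bar\partial v,\ \Delta v\in L^2$.**

For $h\in\mathcal A$, we have
$$LRh=(1-\Delta)h+Kh,\qquad Kh:=\Delta Rh-h+\langle\rho,dd^cRh\rangle.$$
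By (7) and the boundedness of $\rho$, the operator $K$ extends boundedly to $L^2$. Taking $h=Rg$, Step 1 gives $(v,g+KRg)=0$ for all $g\in\mathcal A$. Hence
$$v=Rh_\infty,\qquad h_\infty:=-K^*v\in L^2.$$

Choose $h_m\in C_c^\infty(M)$ converging to $h_\infty$ in $L^2$, and put $f_m=Rh_m$. Then $f_m\to v$ in $L^2$. By (7), $\bar\partial f_m$ and $\Delta f_m$ also converge in $L^2$, so $\bar\partial v$ and $\Delta v$ lie in $L^2$. By Lemma 7 and Step 1,
$$\|\mathcal Df_m\|^2=(f_m-v,\,Lf_m)=(h_m-h_\infty,\,RLRh_m)=(h_m-h_\infty,\ h_m+RKh_m)\longrightarrow0.$$
So $\mathcal Dv=0$ as a distribution on $M$. Thus $V=\nabla^{1,0}v$ is holomorphic on $M$. Since $v$ is real, $dv$ is smooth, and after modification on a null set $v$ is smooth on $M$.

**Step 3: extension across $D$.**

Here $\beta<1$. Work in a chart with $D=\{z_1=0\}$ and $\kappa=dd^cq$. The metric $\omega$ dominates a multiple of the Euclidean metric, and $\|V\|<\infty$. So the components $V^j$ are square integrable holomorphic functions, and they extend across $D$.

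We have $\log\det(\omega_{j\bar k})=H-(1-\beta)\log|z_1|^2$, where $H-F_{u_0}$ is smooth. In particular $|dH|_\omega$ is bounded. The divergence formula reads
$$\Delta v=\sum_j\partial_jV^j+V(H)-(1-\beta)\frac{V^1}{z_1}.$$
Every term except the last is locally square integrable, so the last is too. Therefore $V^1$ vanishes on $D$, that is, $V$ is tangent to $D$.

Since $u_0\in C^{2,\alpha,\beta}$, the functions $z_1\partial_1u_0$ and $\partial_ju_0$ for $j\ge2$ are continuous across $D$. Hence so is $V(q+u_0)$. Off $D$, the bounded function $v-V(q+u_0)$ is holomorphic, because $v_{\bar k}=V^j\omega_{j\bar k}$. It therefore extends across $D$. So $v$ extends continuously to $X$, and $v\in\mathfrak k$. ∎

## 5. Proof of Theorem 1

By Lemma 6, both $u_0$ and $u_1$ are tame. Let $\omega=\omega_{u_0}$ and $\mathfrak k$ be as in §4.

For $\xi\in\mathfrak k$, let $V=\nabla^{1,0}\xi$, and let $\sigma_t$ be the flow of $\operatorname{Re}V=\frac12(V+\bar V)$. Each $\sigma_t$ is an automorphism of $X$ preserving $D$. Put
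$$p_t=u_0+\int_0^t\xi\circ\sigma_r\,dr.$$
On $M$ we have $\iota_V\omega=i\bar\partial\xi$, so $\mathcal L_{\operatorname{Re}V}\,\omega=dd^c\xi$. It follows that $\omega_{p_t}=\sigma_t^*\omega$ and
$$\ddot p_t=|\bar\partial\xi|_\omega^2\circ\sigma_t=|\bar\partial\dot p_t|^2_{\omega_{p_t}}.$$
Thus $\Gamma(p)=0$ on $M$. Since $p$ is continuous on $[0,1]\times X$, it is a geodesic. By the uniqueness in (T2),
$$v(u_0,p_1)=\xi.\tag{9}$$

Now set
$$b_\xi=p_1+(u_1-u_0)\circ\sigma_1,\qquad\text{so that}\qquad\omega_{b_\xi}=\sigma_1^*\omega_{u_1}.$$
Because $\sigma_1$ preserves $D$, the ratio $\sigma_1^*\mu/\mu$ is smooth and positive on $X$. Hence $b_\xi$ is tame, and it has constant scalar curvature. By Proposition 5, we obtain a map
$$\Phi:\mathfrak k\to\mathfrak k,\qquad\Phi(\xi)=v(u_0,b_\xi)\ \text{ almost everywhere}.$$

The flow depends continuously on $\xi$, and the functions $u_0,u_1,\xi$ are uniformly continuous on $X$. So $\xi\mapsto b_\xi$ is continuous for the sup norm. By Lemma 2(a), $\Phi$ is continuous. The same lemma and (9) give
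$$\|\xi-\Phi(\xi)\|_\infty\le\|p_1-b_\xi\|_\infty=\|u_1-u_0\|_\infty.$$
Therefore $\xi\mapsto\xi-\Phi(\xi)$ maps the closed ball of radius $\|u_1-u_0\|_\infty$ in the finite dimensional space $\mathfrak k$ to itself. By Brouwer's theorem, it has a fixed point $\xi$. For this $\xi$, we have $v(u_0,b_\xi)=0$ almost everywhere.

Lemma 2(a) now gives $b_\xi\ge u_0$. On the other hand, (T1) and Lemma 2(b) give
$$\int(b_\xi-u_0)\,\omega_{b_\xi}^n\le E(b_\xi)-E(u_0)\le\int v(u_0,b_\xi)\,\omega^n=0.$$
Since $\omega_{b_\xi}^n$ is a positive volume form on $M$, we conclude that $b_\xi=u_0$. Hence $\sigma_1^*\omega_{u_1}=\omega_{u_0}$. ∎
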